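\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\uhr}{\upharpoonright}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{Minimal pairs of $K$-degrees below the halting problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How complicated must two reals be if neither is $K$-trivial, yet every real
that is $K$-below both is $K$-trivial? Such minimal pairs are known to exist
among the $\Sigma^0_2$ sets and not to exist among the left-c.e.\ reals.
We settle the case in between, and we prove that the most direct reason for
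being a minimal pair never applies.
\begin{enumerate}
\item There is a minimal pair of $\Delta^0_2$ reals. Both halves can be
low and $1$-generic.
\item If finitely many reals $x_i$ satisfy
$\min_i K(x_i\uhr n)\leq K(n)+O(1)$, then one of them is $K$-trivial.
No definability assumption is needed here.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

Take two reals, each harder to describe than $0^\omega$. Do they have any
of this difficulty in common? To make the question precise, let $K$ be
prefix-free Kolmogorov complexity and compare reals by the reducibility of
Downey, Hirschfeldt and LaForte \cite{DHL04}: $y\leq_K x$ means
\[
K(y\uhr n)\leq K(x\uhr n)+O(1).
\]
The resulting degrees are the $K$-degrees. At the bottom lie the
\emph{$K$-trivial} reals, those with $K(x\uhr n)\leq K(n)+O(1)$.
Two reals form a \emph{minimal pair} if neither is $K$-trivial, while every
real $y$ that is $K$-below both is $K$-trivial.

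The first minimal pair was built by Csima and Montalb\'an \cite{CM06}, and
it is $\Delta^0_4$. They found an unbounded nondecreasing function $h$ for
which $K(y\uhr n)\leq K(n)+h(n)+O(1)$ already implies $K$-triviality.
Merkle and Stephan \cite{MS07} then obtained a minimal pair of $\Sigma^0_2$
sets. Barmpalias and Vlek \cite{BV11} showed that one half can be c.e.\ if
the other is $\Sigma^0_2$. Most recently, Barmpalias and Liu \cite{BL26}
constructed a minimal pair in which $K(x\uhr n)-K(n)\to\infty$ for both
halves $x$, so that neither is even infinitely often $K$-trivial.

On the negative side, Barmpalias \cite{Bar13u} proved that there is no
minimal pair of left-c.e.\ reals, answering a question from \cite{DH10,MS07}.
These results leave one class of the arithmetical hierarchy undecided
(see \cite{Bar13s} for a survey).

\begin{question}\label{q:delta}
Is there a minimal pair of $\Delta^0_2$ reals?
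\end{question}

Two known facts point toward a negative answer. Baartse and Barmpalias
\cite{BB13} showed that no function $h$ as above is $\Delta^0_2$, which
closes the original route. Also, for the related reducibility $\leq_{LK}$,
there is no $\Delta^0_2$ minimal pair \cite{Bar10}.

An obvious attempt at Question \ref{q:delta} is to let the two reals take
turns, so that one stays trivial while the other gains complexity. If the
turns covered all lengths, the reals would form a minimal pair at once.

\begin{question}\label{q:min}
Are there reals $x_0,x_1$, neither of them $K$-trivial, such that
$\min\{K(x_0\uhr n),K(x_1\uhr n)\}\leq K(n)+O(1)$?
\end{question}

Barmpalias' theorem excludes left-c.e.\ examples. We know of no earlier
answer for arbitrary reals. Nonzero degrees can arise in this way: Merkle
and Stephan \cite{MS07} realize meets as pointwise minima of complexity
functions, and Wang \cite{Wang26} gives an explicit construction of that
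kind.

\subsection{Main results}

Our first result answers Question \ref{q:delta} positively.

\begin{theorem}\label{th:pair}
There is a minimal pair of $\Delta^0_2$ reals $x_0,x_1$. Moreover, each
$x_i$ can be taken to be $1$-generic, hence low, and to satisfy
$\limsup_n K(x_i\uhr n)/n=1$.
\end{theorem}

By \cite{Bar13u}, $\Delta^0_2$ cannot be replaced by left-c.e. The existence
of a minimal pair is a first-order property, so \cite{Bar13u,Bar10} also
give the following.

\begin{corollary}
The $K$-degrees of the $\Delta^0_2$ reals are elementarily equivalent
neither to the $K$-degrees of the left-c.e.\ reals nor to the $LK$-degrees of
the $\Delta^0_2$ reals.
\end{corollary}

Our second result answers Question \ref{q:min} negatively, for any finite
number of reals.

\begin{theorem}\label{th:min}
Let $x_0,\dots,x_{r-1}$ be reals, none of them $K$-trivial. Then for every
$b$ there is a length $n$ such that
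\[
K(x_i\uhr n)>K(n)+b\quad\text{for all }i<r.
\]
\end{theorem}

Thus the two halves of a minimal pair are always complex together, by
arbitrarily large amounts, and yet no real follows them there.

The two theorems can be compared as follows. Say that $y$ is
\emph{trivial on} a set $D\subseteq\omega$ if $K(y\uhr n)\leq K(n)+O(1)$ for
$n\in D$. Call $D$ \emph{decisive} if every real that is trivial on $D$ is
$K$-trivial. Theorem \ref{th:min} says that whenever finitely many sets cover
$\omega$, one of them is decisive. Our proof of Theorem \ref{th:pair} gives
two $\Delta^0_2$ sets, neither decisive, whose union is decisive.

Both proofs move weight in small portions until one length has too many
short descriptions. This is the idea of the decanter method of Downey,
Hirschfeldt, Nies and Stephan \cite{DHNS03} and of Nies' golden run
\cite{Nies05}. The use of trivial lengths to restrict the reals below a
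given real appears in \cite{BV11,BL26}. The new step in Theorem
\ref{th:pair} is to send the two approximations back to versions from two
different stages. Such returns are not available for left-c.e.\ reals.

We do not address the question on the cardinality of lower cones that
motivates \cite{BL26}. Also, our pair is infinitely often $K$-trivial, so
Theorem \ref{th:pair} does not contain the minimal pair theorem of that paper.

Theorem \ref{th:pair} is proved in Section \ref{sec:pair} and Theorem
\ref{th:min} in Section \ref{sec:min}. Convergence and the accounting of
weights are postponed to Section \ref{sec:tech}.

\subsection{Summary of notations}

\head{Strings.}
We write $\sigma\preceq\tau$ if $\tau$ extends $\sigma$, and
$\sigma\prec\tau$ if it does so properly. The set of strings of length $n$ is
$2^n$. For $e\in\mathbb Z$, let $\bar e\in\{0,1\}$ be the parity of $e$.

\head{Complexity.}
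Let $U$ be the universal prefix-free machine defining $K$, and identify
numbers with strings. Let $K_s$ be a computable approximation to $K$ that is
nonincreasing in $s$. We use three standard facts \cite{DH10}.
\begin{enumerate}
\item (Kraft's inequality) $\sum_{p\in\operatorname{dom}U}2^{-|p|}\leq1$, and
hence $\sum_\sigma2^{-K(\sigma)}\leq1$.
\item If $v$ is computable, then $K(v(n))\leq K(n)+O(1)$.
\item (Coding theorem) If $\nu\geq0$ is a left-c.e.\ function on strings with
$\sum_\sigma\nu(\sigma)<\infty$, then $\nu(\sigma)=O(2^{-K(\sigma)})$.
\end{enumerate}

\head{Weights.}
Each construction selects certain lengths $N$, called \emph{checkpoints},
and gives each a positive rational \emph{weight} $w(N)$. Other lengths have
weight $0$. For a set $S$ of lengths, $w(S)=\sum_{N\in S}w(N)$.

\section{A minimal pair below the halting problem}\label{sec:pair}

We prove the following more flexible statement.

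\begin{proposition}\label{prop:main}
Let $F:\omega\times2^{<\omega}\to2^{<\omega}$ be $\emptyset'$-computable, with
$F(e,\rho)\succ\rho$ for all $e,\rho$. There are $\Delta^0_2$ reals $x_0,x_1$
and computable functions $v_0,v_1$ with $v_i(n)\in2^n$ such that:
\begin{enumerate}
\item for every $e$ there is $\rho$ with $F(e,\rho)\prec x_{\bar e}$;
\item the set $R=\{n: v_0(n)\prec x_0\text{ or }v_1(n)\prec x_1\}$ is decisive.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:pair} from Proposition \ref{prop:main}]
Let $(W_j)$ list the c.e.\ sets of strings, and let $e\in\{2j,2j+1\}$. Given
$\rho$, use $\emptyset'$ to find an extension $\tau\in W_j$ of $\rho$, and let
$\tau=\rho$ if there is none. Let $F(e,\rho)$ be the first $\sigma\succ\tau$
with $|\sigma|>j$ and $K(\sigma)\geq(1-2^{-j})|\sigma|$. Such a string exists
because $\tau$ has $2^{n-|\tau|}$ extensions of length $n$, while at most
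$2^{(1-2^{-j})n}$ strings have complexity below $(1-2^{-j})n$.

By item (1), each $x_i$ is $1$-generic and $\limsup_nK(x_i\uhr n)/n=1$. In
particular it is not $K$-trivial. Let $y\leq_Kx_0,x_1$. If $v_i(n)\prec x_i$,
then
\[
K(y\uhr n)\leq K(v_i(n))+O(1)\leq K(n)+O(1).
\]
So $y$ is trivial on $R$, and it is $K$-trivial by item (2).
\end{proof}

\head{Observations.}
The string $v_i(n)$ will be the first $n$ bits of the stage $n$
approximation to $x_i$. Suppose a string $\xi$ of length $n$ is complex.
Sending one of the two reals back to $v_i(n)$ puts $n$ into $R$, and this
eliminates $\xi$ as a prefix of a real that is trivial on $R$ with a given
constant. We cannot do this permanently for all $n$, since the $x_i$ must
also become complex.

So we use the return as a test. We first give weight to a large checkpoint
$N$. In the test, one real returns to its version at $n$ and the other to
its version at $N$. The test ends when $U$ gives a short description to a
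suitable string of length $N$ that avoids $\xi$. If the same checkpoint
passes tests at $m$ successive complex prefixes of a real $y$, we obtain $m$
strings of length $N$ with short descriptions. They are distinct because they
leave $y$ at different places. For large $m$ this violates Kraft's inequality.

Two points need care. First, a checkpoint may get stuck after a few tests,
so weight is passed on in small portions through a tree of buckets. Second,
the construction must continue while a test is waiting. The lengths that go
by in the meantime may leave $R$ when the test ends, and then they need
tests of their own. To avoid an infinite regress at one place, we work in
levels that alternate between the two reals. The lengths spoiled by level
$e-1$ are tested at level $e$, on the other real.

\subsection{Construction}

Fix a computable approximation $F_s$ converging pointwise to $F$, with
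$F_s(e,\rho)\succ\rho$.

\head{Levels and zones.}
At stage $s$, every level $e\leq s$ receives a \emph{status}. It consists of
a string $\sigma_e[s]$ and a \emph{test} $T_e[s]$, which may be absent. We let
$\sigma_{-2},\sigma_{-1}$ be empty and $T_{-1}$ be absent. We will have
$\sigma_{e-2}[s]\prec\sigma_e[s]$. For $i<2$, take the largest $e\leq s$ with
$\bar e=i$ and put
\[
x_i[s]=\sigma_e[s]0^\omega,\qquad v_i(s)=x_i[s]\uhr s.
\]

For $e\leq s$, let $t_e[s]$ be the least $t\leq s$ such that each level below
$e$ has one and the same status at the stages $t,\dots,s$. Then $t_0[s]=0$,
$t_e[s]\geq e-1$, and $t_e[s]$ is nondecreasing in $e$. For $e<s$, the
value $t_e[s]$ is either $t_e[s-1]$ or $s$. The \emph{zone} of a level $e\geq1$
is the interval
\[
Z_e[s]=\{n: t_{e-1}[s]\leq n<t_e[s]\}.
\]
If $t_{e-1}[s]\leq n<s$, then $\sigma_{e-2}[n]=\sigma_{e-2}[s]$. Hence
\begin{equation}\label{eq:comparable}
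t_{e-1}[s]\leq n<s\quad\Longrightarrow\quad
v_{\bar e}(n)\text{ is comparable with }\sigma_{e-2}[s].
\end{equation}

\head{Nodes and buckets.}
Consider tuples
\[
\alpha=\big(c;(e_1,\xi_1),\dots,(e_k,\xi_k)\big),\qquad
c<e_1<\dots<e_k,\quad \xi_1\prec\dots\prec\xi_k,
\]
where $k\geq0$. We call $c$ the \emph{constant} and $k$ the \emph{depth} of
$\alpha$. If $k>0$, the \emph{level} of $\alpha$ is $e_k$, its \emph{base} is
$\xi_\alpha=\xi_k$, and its \emph{parent} $\alpha^-$ is obtained by deleting
the last pair. A tuple $(c)$ of depth $0$ is a \emph{root}. It has no level,
and its base is the empty string.

Fix an effective one-to-one numbering $\#$ of these tuples with
$\#\alpha^-<\#\alpha$, and put
\[
m_c=2^{c+\#(c)+1}.
\]
A \emph{node} is a tuple with constant $c$ and depth at most $m_c$, for some
$c$. It is a \emph{leaf} if its depth equals $m_c$.

Each node has a \emph{bucket}, a finite set of checkpoints that is initially
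empty. Its \emph{capacity} at stage $s$ is
\[
q_s(\alpha)=
\begin{cases}
2^{-\#\alpha}&\text{if $\alpha$ is a root},\\
2^{-\#\alpha-t_e[s]}&\text{if $\alpha$ has level $e\leq s$}.
\end{cases}
\]
Buckets of level above $s$ are not used at stage $s$. A bucket is
\emph{full} if its weight is at least its capacity.

A string $\eta$ whose length $N$ is a checkpoint is \emph{$c$-heavy} at stage
$s$ if
\[
2^{-K_s(\eta)}\geq2^{-c}w(N).
\]
Let $\beta$ be a node with constant $c$ that is not a root. A checkpoint $N$ in
its bucket is \emph{confirmed} if some $c$-heavy $\eta\in2^N$ extends
$\xi_{\beta^-}$ and does not extend $\xi_\beta$. Both properties persist once
they hold.

\head{Tests.}
A test is a pair $(\beta,N)$, and its \emph{owner} is $\beta^-$. Let $\beta$
have constant $c$ and level $e$. The test $(\beta,N)$ is \emph{eligible} at
level $e$ and stage $s$ if the following hold.
\begin{enumerate}[(T1)]
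\item $|\xi_\beta|\in Z_e[s]$.
\item $K_s(\xi_\beta)>K_s(|\xi_\beta|)+c$.
\item The bucket of $\beta$ is full, and $N$ is an unconfirmed member of it.
\item If $T_{e-1}[s]$ is present, then its owner has a larger number than
$\beta^-$.
\item There is no $d\leq e-2$ such that $\beta^-$ owns $T_d[s]$ and
$T_{d+1}[s]$ is absent.
\end{enumerate}
Only finitely many nodes of level $e$ satisfy (T1).

\head{Stage $s$.}

\emph{Step 1.} For $e=0,\dots,s$ in turn, do the following.
\begin{enumerate}[(a)]
\item If $t_e[s]=s$, discard the contents of all buckets of level $e$.
\item Let $T_e[s]$ be the eligible test $(\beta,N)$ for which
$(\#\beta^-,\#\beta,N)$ is lexicographically least. If no test is eligible,
$T_e[s]$ is absent.
\item Define a string
\[
\tau=
\begin{cases}
v_{\bar e}(|\xi_\beta|)&\text{if }T_e[s]=(\beta,N),\\
v_{\bar e}(N)&\text{if $T_e[s]$ is absent and }T_{e-1}[s]=(\beta,N),\\
\text{empty}&\text{if both are absent}.
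\end{cases}
\]
Let $\rho$ be the longer of $\tau$ and $\sigma_{e-2}[s]$, and put
$\sigma_e[s]=F_s(e,\rho)$.
\end{enumerate}

\emph{Step 2.} Suppose that a node $\beta$ other than a root has a full
bucket, all members of this bucket are confirmed, and the bucket of
$\beta^-$ is not full. For the least such $\beta$, \emph{pour} its entire
bucket into that of $\beta^-$. Repeat until there is no such node. This stops,
since checkpoints only move toward the roots.

\emph{Step 3.} Among the leaves with number and level at most $s$, take the
least $\beta$ whose bucket is empty. Make $s$ a checkpoint of weight
$w(s)=q_s(\beta)$ and put it into that bucket. If there is no such leaf, let
$w(s)=0$.

\medskip
This completes the construction. It is computable, so $v_0,v_1$ and $w$ are
computable.

\subsection{Verification}

We need two lemmas, which are proved in Section \ref{sec:tech}.

\begin{lemma}\label{lem:weights}
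The following hold throughout the construction.
\begin{enumerate}
\item From Step 1(a) for level $e$ onward in stage $s$, every checkpoint in a
bucket of level $e$ is at least $t_e[s]$.
\item If $N$ is in the bucket of a node $\alpha$ with constant $c$ and depth
$k$, then at least $m_c-k$ strings in $2^N$ are $c$-heavy and extend
$\xi_\alpha$.
\item $\sum_Nw(N)\leq8$.
\end{enumerate}
\end{lemma}

In Step 1(c), the strings $\tau$ and $\sigma_{e-2}[s]$ are therefore
comparable. This follows from \eqref{eq:comparable}, using (T1) in the first
case and Lemma \ref{lem:weights}(1) for level $e-1$ in the second. So
$\sigma_e[s]$ extends both.

\begin{lemma}\label{lem:converge}
The status of each level is eventually constant. Each bucket is emptied,
by discarding or by pouring, only finitely often.
\end{lemma}

We omit $[s]$ to denote final values, and call $T_e$ a \emph{final test} when
it is present. Let $x_i=\bigcup_{\bar e=i}\sigma_e$. Then $x_i[s]$ converges to
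$x_i$, so $x_i$ is $\Delta^0_2$. Item (1) of Proposition \ref{prop:main} holds by
Step 1(c). Since $t_0=0$ and $t_e\geq e-1$, the final zones $Z_1,Z_2,\dots$ are
finite sets that cover $\omega$.

It remains to show that $R$ is decisive. We begin with two facts about the
construction alone.

\begin{claim}\label{cl:root}
The bucket of a root is never full.
\end{claim}
\begin{proof}
Let $S$ be the bucket of $(c)$ at some moment. By Lemma \ref{lem:weights}(2)
and Kraft's inequality, $m_c2^{-c}w(S)\leq1$. Hence
$w(S)\leq2^{-\#(c)-1}$, which is half the capacity.
\end{proof}

\begin{claim}\label{cl:owner}
Each node owns only finitely many final tests.
\end{claim}
\begin{proof}
We use induction on $\#\alpha$. Choose $e_0$ so that no final test of level at
least $e_0$ has an owner with number below $\#\alpha$. Suppose that $\alpha$
owns $T_e$ for some $e\geq e_0$. By (T4), $T_{e+1}$ is absent. By (T5), $\alpha$
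then owns no final test of level $e+2$ or more.
\end{proof}

Now suppose that $y$ is trivial on $R$ but is not $K$-trivial. By Lemma
\ref{lem:weights}(3) and the coding theorem, $w(n)=O(2^{-K(n)})$. So we can fix
$c$ such that
\begin{equation}\label{eq:onR}
K(y\uhr n)\leq K(n)+c\quad\text{and}\quad
2^{-K(y\uhr n)}\geq2^{-c}w(n)\qquad\text{for all }n\in R.
\end{equation}
Say that a node $\alpha$ is \emph{on $y$} if its constant is $c$ and
$\xi_\alpha\prec y$.

\begin{claim}\label{cl:blocked}
If a node $\alpha$ on $y$ owns the final test $T_e$, then $T_{e+1}$ is present.
\end{claim}
\begin{proof}
Let $T_e=(\beta,N)$ and $n=|\xi_\beta|$, and suppose that $T_{e+1}$ is absent.
By Step 1(c) at levels $e$ and $e+1$,
\[
v_{\bar e}(n)\prec x_{\bar e}\qquad\text{and}\qquad
v_{1-\bar e}(N)\prec x_{1-\bar e}.
\]
So $n$ and $N$ both belong to $R$. By (T2) we have $K(\xi_\beta)>K(n)+c$, so
\eqref{eq:onR} gives $y\uhr n\neq\xi_\beta$. By \eqref{eq:onR} again, $y\uhr N$
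is eventually $c$-heavy. Finally, $N\geq t_e>n\geq|\xi_\alpha|$ by Lemma
\ref{lem:weights}(1) and (T1). Hence $y\uhr N$ extends $\xi_\alpha$ and does not
extend $\xi_\beta$. So $N$ is eventually confirmed, contrary to (T3).
\end{proof}

\begin{claim}\label{cl:full}
The bucket of every node on $y$ is full from some point on.
\end{claim}
\begin{proof}
A full bucket does not change until it is emptied. By Lemma
\ref{lem:converge}, it is enough to show that the bucket becomes full after
its last emptying. We use downward induction on depth.

Let $\alpha$ be a leaf. Every leaf is emptied finitely often, so it is chosen
in Step 3 finitely often. Hence the leaves with smaller numbers are eventually
never chosen, and $\alpha$ is filled after its last emptying.

Now let $\alpha$ be a node on $y$ that is not a leaf, and suppose that its
bucket is eventually never full. By Claim \ref{cl:owner}, choose $e_0$, larger
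than $c$ and than the level of $\alpha$ if it has one, such that
\begin{equation}\label{eq:e0}
\text{no final test of level $\geq e_0-1$ has an owner with number $\leq\#\alpha$.}
\end{equation}
Since $y$ is not $K$-trivial, infinitely many $n$ satisfy
$K(y\uhr n)>K(n)+c$. Choose such an $n>|\xi_\alpha|$ lying in a zone $Z_e$ with
$e\geq e_0$. Let $\beta$ be the node obtained by appending $(e,y\uhr n)$ to
$\alpha$. It is on $y$, so by induction its bucket is eventually full and
constant. Step 2 never pours this bucket again, although the bucket of
$\alpha$ is not full. So some member $N$ of it is never confirmed.

At all large stages, $(\beta,N)$ satisfies (T1), (T2) and (T3). It satisfies
(T4) by \eqref{eq:e0}, and (T5) by Claim \ref{cl:blocked}. So it is eligible.
By Step 1(b), the final test $T_e$ is present and its owner has number at most
$\#\alpha$. This contradicts \eqref{eq:e0}.
\end{proof}

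The root $(c)$ is on $y$, so Claims \ref{cl:root} and \ref{cl:full} contradict
each other. Hence $R$ is decisive, and Proposition \ref{prop:main} is proved.

\begin{remark}
For the pair of Theorem \ref{th:pair}, the real $x_i$ is trivial on the
$\Delta^0_2$ set $R_i=\{n:v_i(n)\prec x_i\}$. So neither $R_0$ nor $R_1$ is
decisive, although $R_0\cup R_1$ is. We do not know whether a $\Delta^0_2$
minimal pair can have one c.e.\ half, or whether both halves can fail to be
infinitely often $K$-trivial.
\end{remark}

\section{Simultaneous complexity of non $K$-trivial reals}\label{sec:min}

In this section we prove Theorem \ref{th:min}. Suppose that none of
$x_0,\dots,x_{r-1}$ is $K$-trivial, and that
\begin{equation}\label{eq:hyp}
\min_{i<r}K(x_i\uhr n)\leq K(n)+b\qquad\text{for all }n.
\end{equation}

\head{Observations.}
By \eqref{eq:hyp}, for any finite set of checkpoints, one of the $x_i$ has
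short descriptions at a $1/r$ share of them. If the short descriptions found
so far are spread thinly over many paths, most of these descriptions must be
new. They all lie on one path, however. To repeat the argument we must spread
them out again, by collecting many such sets whose new descriptions lie on
incompatible paths. If that collection cannot be completed, we will obtain a
proof that some $x_i$ is $K$-trivial.

\subsection{Packets}

For each $d\geq1$ we run a computable process with its own checkpoints and
weights. The process depends on $r$ and $d$, but not on the reals. Put
\[
J=2^{d+1}rd+1,\qquad\varepsilon=\frac1{2rJ}.
\]
In this section, a string $\eta$ is \emph{heavy} if $|\eta|$ is a checkpoint
and $2^{-K(\eta)}\geq w(|\eta|)/d$. This is a c.e.\ property.

A \emph{packet} is a pair $(S,H)$, where $S$ is a finite set of checkpoints and
$H$ is a set of heavy strings with lengths in $S$. Its weight is $w(S)$. For
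$0\leq j\leq J$, it is a \emph{$j$-packet} if
\begin{align}
\sum_{\eta\in H}w(|\eta|)&\geq\frac j{2r}\,w(S),\label{eq:mass}\\
\sum_{\eta\in H,\ \eta\prec z}w(|\eta|)&\leq j\varepsilon\,w(S)
\qquad\text{for every real }z.\label{eq:spread}
\end{align}

We define procedures $\Pi_j(W,\delta,L)$ for $j\leq J$, positive rationals
$W,\delta$, and $L\in\omega$. The procedure tries to return a $j$-packet of
weight about $W$, using lengths at least $L$ and wasting weight at most
$\delta$.

The procedure $\Pi_0(W,\delta,L)$ takes an unused length $N\geq L$, sets
$w(N)=W$, and returns $(\{N\},\emptyset)$.

\head{The procedure $\Pi_{j+1}(W,\delta,L)$.}
Put $\theta=\varepsilon\min\{W,\delta\}/(14r)$. For $p\in\operatorname{dom}U$,
let $n(p)$ be the number that $p$ describes.

For each $i<r$ and each tuple $(p_0,\dots,p_i)$ of members of
$\operatorname{dom}U$ we keep a \emph{bin}. The \emph{unit} of this bin is
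\[
u(p_0,\dots,p_i)=\theta\,2^{-|p_0|-\dots-|p_i|}.
\]
The bin has one \emph{slot} for each string of length $n(p_i)$, and slots
store packets. A slot is \emph{saturated} if the packets in it have total
weight at least the unit of its bin.

A \emph{request} is a tuple $\vec p=(p_0,\dots,p_{r-1})$ of members of
$\operatorname{dom}U$. Apart from the bins, each request can hold one packet.
There is also an \emph{output}, a collection of packets. Initially all of these
are empty. We visit the requests one at a time, in a computable order in which
each request occurs infinitely often. Suppose that the $s$th visit is to
$\vec p$.
\begin{enumerate}
\item If $\vec p$ holds no packet, call
$\Pi_j\big(u(\vec p),\,2^{-s-2}\delta,\,L'\big)$, where $L'$ is the maximum of
$L$ and the numbers $n(p_i)$. Wait until this call returns a packet, and let
$\vec p$ hold it.

\item Let $(S,H)$ be the packet held by $\vec p$. Look for $i<r$ and a string
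$\pi$ of length $\max S$ such that the slot $\pi\uhr n(p_i)$ of the bin
$(p_0,\dots,p_i)$ is not saturated, and the set
\[
S'=\{N\in S:2^{-K_s(\pi\uhr N)}\geq w(N)/d\}
\]
has $w(S')\geq w(S)/r$. If there is such a pair, take the first one. Add the
strings $\pi\uhr N$, $N\in S'$, to $H$, and move the packet from $\vec p$ into
that slot.

\item If a bin with unit $u$ now has total weight at least $3u/\varepsilon$,
move all its packets to the output. If the output now has total weight at
least $W$, halt and return the coordinatewise union of its packets.
\end{enumerate}

The next lemma holds for every $d$. It is proved in Section \ref{sec:tech}.

\begin{lemma}\label{lem:packet}
At every moment, a call of $\Pi_j(W,\delta,L)$ together with its subcalls has
placed total weight at most $2W+\delta$. If the call halts, it returns a
$j$-packet of weight between $W$ and $2W$, all of whose checkpoints are at
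least $L$. The weight placed outside this packet is at most $\delta$.
\end{lemma}

\subsection{Verification}

Process $d$ is the call $\Pi_J(2^{-d},2^{-d},0)$. Let $w_d$ be its weight
function. By Lemma \ref{lem:packet}, the function $\sum_dw_d$ is left-c.e.\ and
has finite sum. So $w_d(N)=O(2^{-K(N)})$ with a constant independent of $d$.
By \eqref{eq:hyp}, we can therefore fix $d$ so large that in process $d$,
\begin{equation}\label{eq:adequate}
\text{for every checkpoint $N$, some $x_i\uhr N$ is heavy.}
\end{equation}

\begin{lemma}\label{lem:halt}
In process $d$, every call of every procedure $\Pi_j$ halts.
\end{lemma}
\begin{proof}
This is clear for $\Pi_0$. Suppose that it holds for $\Pi_j$, and that some call
of $\Pi_{j+1}$ does not halt. Since its subcalls halt, it visits every request
infinitely often.

The output stays below weight $W$, and a bin with unit $u$ adds at least
$3u/\varepsilon$ to it whenever it is emptied. So each bin is emptied finitely
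often. Hence each slot is either saturated from some point on, or unsaturated
from some point on. Each packet obtained for a request $\vec p$ has weight at
least $u(\vec p)$, and the total weight is bounded. So each request has a last
packet, which it holds forever.

For a string $\xi$, let $\nu(\xi)$ be the total weight of all packets that this
call ever puts into slots labelled $\xi$. A packet enters a slot of this call
at most once. So $\nu$ is left-c.e.\ and has finite sum.

We now choose $p_0,\dots,p_{r-1}$ in turn so that, for each $i<r$,
\begin{equation}\label{eq:unsat}
\text{the slot $x_i\uhr n(p_i)$ of the bin $(p_0,\dots,p_i)$ is eventually unsaturated.}
\end{equation}
Suppose that $p_0,\dots,p_{i-1}$ are chosen and no $p_i$ works. Taking for $p_i$
a shortest description of $n$, we get
\[
\nu(x_i\uhr n)\geq\theta\,2^{-|p_0|-\dots-|p_{i-1}|}\,2^{-K(n)}
\qquad\text{for all }n.
\]
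By the coding theorem, $x_i$ is then $K$-trivial, contrary to our assumption.
So the choice can be completed.

Let $(S,H)$ be the last packet of the request $(p_0,\dots,p_{r-1})$. By
\eqref{eq:adequate}, there is $i<r$ such that the checkpoints $N\in S$ with
$x_i\uhr N$ heavy have total weight at least $w(S)/r$. By \eqref{eq:unsat}, the
search in item (2) succeeds at all late visits, since it can take this $i$ and
$\pi=x_i\uhr\max S$. So the packet is moved, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:min}]
By Lemmas \ref{lem:packet} and \ref{lem:halt}, process $d$ returns a $J$-packet
$(S,H)$ with $w(S)\geq2^{-d}$. The strings in $H$ are heavy, so
\eqref{eq:mass} gives
\[
\sum_{\eta\in H}2^{-K(\eta)}\geq\frac1d\sum_{\eta\in H}w(|\eta|)
\geq\frac{J}{2^{d+1}rd}>1.
\]
This contradicts Kraft's inequality.
\end{proof}

\section{Proof of technical results}\label{sec:tech}

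\subsection{Weight and convergence of the minimal pair construction}

\begin{proof}[Proof of Lemma \ref{lem:weights}]
For item (1), a checkpoint created at stage $s$ equals $s$, so it is at least
$t_e[s]$. Pouring moves a checkpoint to a root or to a lower level, where the
bound is no larger. When $t_e$ changes, all buckets of level $e$ are emptied in
Step 1(a).

For item (2), there is nothing to prove at a leaf. Suppose that $N$ is poured
from $\beta$, of depth $k+1$, into $\beta^-$. At least $m_c-k-1$ strings in
$2^N$ are $c$-heavy and extend $\xi_\beta$, and they also extend
$\xi_{\beta^-}$. Since $N$ is confirmed, there is a $c$-heavy string in $2^N$
that extends $\xi_{\beta^-}$ but not $\xi_\beta$. This makes $m_c-k$ strings.

For item (3), we first show that every bucket weighs less than twice its
capacity. The capacity of a bucket changes only when the bucket is emptied.
A leaf receives exactly its capacity, and only when empty. Any other node
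$\alpha$ receives a pour from a child $\beta$ only when its bucket is not full.
By induction, the amount poured is less than $2q_s(\beta)$. We have
$2q_s(\beta)\leq q_s(\alpha)$, since $\#\beta>\#\alpha$ and $t_e[s]$ is
nondecreasing in $e$. This proves the bound.

Each checkpoint is poured finitely often. So it is eventually discarded from
some bucket or stays in some bucket forever. Fix a node $\alpha$ and a value
$2^{-\#\alpha-t}$ of its capacity. Consider the checkpoints that are discarded
from its bucket when this value is given up, or that stay there forever if
this value is final. Any finitely many of them lie in the bucket together,
so their total weight is at most $2\cdot2^{-\#\alpha-t}$. Summing over
$\#\alpha\geq0$ and $t\geq0$ gives at most $8$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:converge}]
The bucket of a root is never emptied. We prove by induction on $e$ that each
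bucket of level $e$ is emptied finitely often and that the status of level $e$
is eventually constant. Assume this for all smaller levels. Then $t_e[s]$ and
$Z_e[s]$ are eventually constant, and Step 1(a) acts at level $e$ only finitely
often.

Let $\beta$ have level $e$. Its parent is a root or has smaller level. So from
some stage on, the bucket of $\beta^-$ is never emptied, and the capacities of
$\beta$ and $\beta^-$ are constant. Each later pour from $\beta$ adds at least
the capacity of $\beta$ to the bucket of $\beta^-$, and it happens only while
that bucket is not full. So there are finitely many such pours. It follows that
the bucket of $\beta$ is either eventually full and constant, or eventually
never full.

At large stages, only a fixed finite set of nodes satisfies (T1). For each of
them, the truth of (T2) settles because $K_s$ converges. The set of $N$
satisfying (T3) settles by the previous paragraph, since a confirmed checkpoint
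stays confirmed. Conditions (T4) and (T5) depend only on the lower levels.
So the set of eligible tests is eventually constant, and so is $T_e[s]$.
The string $\rho$ in Step 1(c) is then eventually constant, and
$\sigma_e[s]=F_s(e,\rho)$ converges to $F(e,\rho)$.
\end{proof}

\subsection{Weight and spread of packets}

\begin{proof}[Proof of Lemma \ref{lem:packet}]
The lemma is clear for $\Pi_0$. Assume it for $\Pi_j$, where $j<J$, and consider
a call of $\Pi_{j+1}(W,\delta,L)$. All its checkpoints are at least $L$, and
different subcalls use different checkpoints.

\head{Weight.}
A packet obtained for $\vec p$ weighs at most $2u(\vec p)$. This is at most
twice the unit of any bin that it can enter. Hence, in a bin with unit $u$,
each slot always weighs less than $3u$. The whole bin always weighs less than
$3u/\varepsilon+2u\leq5u/\varepsilon$. By Kraft's inequality, the units of all
bins with a given number of entries sum to at most $\theta$.

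The weight placed so far lies in four places.
\begin{itemize}
\item The output weighs less than $W+5\theta/\varepsilon\leq2W$.
\item The bins together weigh at most $5r\theta/\varepsilon$.
\item The packets held by requests weigh at most $2\theta$. This bound also
covers the amount $2u(\vec p)$ allowed to a subcall that is still running,
since its request $\vec p$ holds no packet.
\item The waste allowed to all subcalls is at most
$\sum_{s\geq0}2^{-s-2}\delta=\delta/2$.
\end{itemize}
Since $5r\theta/\varepsilon+2\theta\leq7r\theta/\varepsilon\leq\delta/2$, the
weight outside the output is at most $\delta$. This proves all assertions about
weight.

\head{The returned packet.}
Suppose that a $j$-packet $(S,H)$ is moved into a slot by means of $\pi$ and
$S'$. By \eqref{eq:spread}, the prefixes of $\pi$ that were already in $H$ have
total weight at most $j\varepsilon w(S)\leq w(S)/(2r)$. Since
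$w(S')\geq w(S)/r$, the left side of \eqref{eq:mass} increases by at least
$w(S)/(2r)$. Summing over the packets in the output gives \eqref{eq:mass} for
$j+1$.

For \eqref{eq:spread}, fix a real $z$, and let $W'$ be the weight of the
returned packet. The strings supplied by the subcalls contribute at most
$j\varepsilon W'$. It remains to bound the contribution of the strings added in
item (2). Consider one occasion on which a bin $(p_0,\dots,p_i)$ with unit $u$ is
emptied into the output. All checkpoints in its packets are at least $n(p_i)$, so
every added string extends the label of its slot. Hence only the slot
$z\uhr n(p_i)$ can contain added strings that are prefixes of $z$. There is at
most one such string for each checkpoint, so they contribute less than $3u$.
This is at most $\varepsilon$ times the weight moved on that occasion.

Summing over all occasions, the added strings contribute at most
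$\varepsilon W'$. So \eqref{eq:spread} holds for $j+1$.
\end{proof}

\end{document}
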